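\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\defa}{def}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\md}{mod}
\newtheorem{thme}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newcommand{\rmq}{\medskip\noindent\textbf{Remark:} }
\newcommand{\co}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\km}{\mathfrak{m}}

\begin{document}
\title{Dimension of affine Springer fibers for arbitrary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
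\maketitle
\tableofcontents

\begin{center}
\textbf{Abstract:}
\end{center}
We extend the dimension formula for the group version of affine Springer fibers from regular semisimple elements to all elements of the loop group, in characteristic zero. The fibers are then infinite dimensional, and we measure them modulo the centralizer. The expected value is always an upper bound, and for a fixed element the error is bounded. The error vanishes after a ramified extension whose degree depends only on the group. It vanishes identically, with no extension, exactly for the groups of type $A$ with connected center.

\section*{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic zero, $F=k((\pi))$ and $\co=k[[\pi]]$. Let $G$ be a connected reductive group over $k$, with Lie algebra $\kg$, center $Z_G$ and Borel pair $(B,T)$, and put $K=G(\co)$. To $\g\in G(F)$ and a dominant cocharacter $\la$, Kottwitz and Viehmann \cite{KV} attach the ind-variety
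\[
X_\g^\la=\{g\in G(F)/K \mid g^{-1}\g g\in K\pi^\la K\}.
\]
It is a group analogue of the affine Springer fibers of Kazhdan and Lusztig \cite{KL}, whose dimension was found by Bezrukavnikov \cite{Be}. If $\g$ is regular semisimple and $X_\g^\la$ is nonempty, then
\begin{equation}\label{old}
\dim X_\g^\la=\langle\rho,\la\rangle+\tfrac12[\delta(\g)-\defa(\g)].
\end{equation}
Here $\rho$ is the half sum of the positive roots. Writing $G_\g$ for the centralizer of $\g$ and $\kg_\g\subset\kg(F)$ for its Lie algebra, $\delta(\g)$ is the valuation of $\det(1-\Ad\g)$ on $\kg(F)/\kg_\g$, and $\defa(\g)=\rk G-\rk_FG_\g$.

Formula \eqref{old} is the main theorem of Bouthier \cite{Bo}, whose proof was corrected by Bouthier and Chi \cite{BC}. Chi \cite{C1} extended it to split reductive groups and proved equidimensionality. He \cite{H2} and Chi \cite{C2} treated nonsplit groups and mixed characteristic, and the components were counted by He \cite{H3} and Shimada \cite{Sh}. All these results concern regular semisimple elements.

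Our aim is to remove this hypothesis. For any other $\g$, the group $G_\g$ contains $\mathbb{G}_a$, so a nonempty $X_\g^\la$ has infinite dimension. The meaningful quantity is then the dimension of the quotient by $G_\g(F)$. As for an orbital integral, it needs a normalization on the centralizer, which we give by an $\co$-lattice $\kl\subset\kg_\g$. This leads to a number $\dim_\kl X_\g^\la$ (Definition \ref{defdim}) and to a discriminant $\Delta_\kl(\g)$ (Definition \ref{defdisc}). When $\g$ is regular semisimple and $\kl$ comes from the N\'eron model, they equal $\dim X_\g^\la$ and $\delta(\g)-\defa(\g)$.

\begin{thme}\label{main}
Let $\g$ be any element of $G(F)$. For $X_\g^\la$ nonempty, write
\[
\dim_\kl X_\g^\la=\langle\rho,\la\rangle+\tfrac12\Delta_\kl(\g)-\eps(\g,\la).
\]
\begin{enumerate}
\item The number $\eps(\g,\la)$ is a nonnegative integer, independent of $\kl$.
\item For fixed $\g$, it is bounded independently of $\la$.
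\item There is an integer $e\geq1$, depending only on $G$, such that it becomes zero when $F$ is replaced by $k((\pi^{1/e}))$ and $\la$ by $e\la$.
\item It is zero if all simple factors of $G$ have type $A$ and $Z_G\subset G_\g^0$. This covers all elements of $GL_n(F)$ and all semisimple elements of $SL_n(F)$.
\item Let $G$ be semisimple and simply connected, and let $\dim G_\g=\rk G$. Then $X_{\g'}^\la\neq\emptyset$ and $\eps(\g',\la)=0$ for some $\g'\in G(F)$ conjugate to $\g$ over $\overline F$. If $G_\g$ is connected, one can take $\g'=\g$.
\end{enumerate}
\end{thme}

Part (5) contains the formula of \cite{Bo,BC} in characteristic zero. One would like $\eps$ to vanish always. This is false, and we can say exactly when it holds.

\begin{thme}\label{iff}
One has $\eps(\g,\la)=0$ for all pairs with $X_\g^\la\neq\emptyset$ if and only if $Z_G$ is connected and all simple factors of $G$ have type $A$.
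\end{thme}

For $Sp_4$ the vanishing fails even for a semisimple element. We do not determine $\eps$ in general, nor whether the bound in (2) is uniform in $\g$, and we do not treat positive characteristic.

Some cases of singular elements were accessible before. If $\g\in T(F)$ has a Levi subgroup as centralizer, parabolic descent turns (1) and (3) into statements on branching to Levi subgroups, which were studied by Haines, Kapovich and Millson \cite{HKM}. For $p$-adic groups, Shin and Templier \cite{ST} bound the corresponding orbital integrals at all semisimple elements, without the sharp exponent $\langle\rho,\la\rangle$.

The proof has two main ingredients. First, each $x\in X_\g^\la$ carries a symplectic $\co$-module $H_x$ of finite length, which is the tangent space to the quotient by $G_\g(F)$. Every subvariety turns out to be isotropic, and this gives (1). The model here is the isotropy of classical Springer fibers \cite[Ch.~3]{CG}.

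Second, we borrow from \cite{Bo} the idea of reducing $g^{-1}\g g$ modulo $\pi$ in the Vinberg semigroup. We call a point \emph{regular} if the conjugacy class of this reduction has the same dimension as that of $\g$. A single regular point forces $\eps=0$. The Steinberg section only reaches classes of maximal dimension, and we replace it by the following statement.

\begin{thme}\label{reg}
There is an integer $e\geq 1$, depending only on $G$, such that every nonempty $X_\g^\la$ acquires a regular point over $k((\pi^{1/e}))$.
\end{thme}

The first two sections are group theoretic: Section 1 proves the isotropy, and Section 2 deduces Theorem \ref{reg} from it. Section 3 defines the dimension modulo the centralizer. Theorem \ref{main} is proved in Section 4 and Theorem \ref{iff} in Section 5.

\section{The symplectic module of a point}
\subsection{Notation and discriminant}
The finite extensions of $F$ are the fields $F_e=k((\pi^{1/e}))$, with rings of integers $\co_e$. By Steinberg's theorem \cite[Th.~1.9]{St}, torsors under connected linear groups over these fields are trivial. For lattices $A,A'$ in an $F$-vector space, put
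\[
[A:A']=\dim_k A/(A\cap A')-\dim_k A'/(A\cap A').
\]

Fix an embedding $G\subset SL_n$ and set $(\xi,\xi')=\Tr(\xi\xi')$. This invariant form is nondegenerate on $\kg$. Fix $\g\in G(F)$, and let $C\subset G_F$ be its geometric conjugacy class. We write
\[
u=\Ad\g,\qquad \km=(1-u)\kg(F)=\kg_\g^\perp,\qquad m=\dim_F\km=\dim C .
\]

\begin{defi}\label{defdisc}
Let $\kl\subset\kg_\g$ be a lattice. Choose a basis $v_1,\dots,v_d$ of $\kg(F)$ such that $v_{m+1},\dots,v_d$ is an $\co$-basis of $\kl$. We set
\[
\Delta_\kl(\g)=\val\det\big((v_i,(1-u)v_j)\big)_{i,j\leq m}-\val\det\big((v_i,v_j)\big)_{i,j\leq d}.
\]
\end{defi}
This does not depend on the basis, and $\Delta_\kl-\Delta_{\kl'}=2[\kl:\kl']$. If $\g$ is semisimple, we may take $v_1,\dots,v_m$ in $\km$, and we find
\begin{equation}\label{ss}
\Delta_\kl(\g)=\delta(\g)-\val\det\big((v_i,v_j)\big)_{i,j>m}.
\end{equation}

\subsection{The module $H_x$}
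For $x=gK\in X_\g^\la$, the lattice $L=L_x=\Ad(g)\kg(\co)$ is self-dual. Put $L'=L\cap u^{-1}L$ and $\kl_x=\kg_\g\cap L$. Then $[L:L']=\langle2\rho,\la\rangle$ and $\kl_x\subset L'$. We define
\[
H_x=\{\xi\in\kg(F)\mid(1-u)\xi\in L\}/(\kg_\g+L'),\qquad h(x)=\dim_kH_x .
\]

\begin{lem}\label{H}
\begin{enumerate}
\item The module $H_x$ embeds in $\kg(F)/(\kg_\g+L)$, and $1-u$ identifies it with $(\km\cap(L+uL))/(1-u)L$.
\item The pairing $(\xi,(1-u)\xi')\in F/\co$ on $H_x$ is alternating and nondegenerate. In particular $h(x)$ is even, and isotropic submodules have length at most $h(x)/2$.
\item We have $\frac12h(x)+[\kl:\kl_x]=\langle\rho,\la\rangle+\frac12\Delta_\kl(\g)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An element $\xi\in L$ satisfies $(1-u)\xi\in L$ exactly when $\xi\in L'$, which gives the injectivity. The map $1-u$ identifies $\kg(F)/(\kg_\g+L)$ with $\km/(1-u)L$. The description of the image follows from $L+uL=L+(1-u)L$.

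(2) For representatives $\xi,\xi'$ we have
\[
(\xi,(1-u)\xi')+(\xi',(1-u)\xi)=((1-u)\xi,(1-u)\xi')\in\co,
\]
so the pairing is alternating. As $\xi'$ varies, $(1-u)\xi'$ runs through $\km\cap L$. The vectors pairing integrally with $\km\cap L$ form $\km^\perp+L=\kg_\g+L$. By (1), the pairing is well defined and nondegenerate on $H_x$. Its residue is a symplectic form over $k$, whence the last assertions.

(3) We may assume $\kl=\kl_x$, and take for $(v_i)$ a basis of $L$. The lattice $\km\cap L$ is dual to $L/\kl_x$, so $\Delta_{\kl_x}(\g)=[\km\cap L:(1-u)L]$. Since $\kl_x\subset L'$, we obtain
\[
h(x)=[\km\cap L:(1-u)L']=\Delta_{\kl_x}(\g)+[L:L'].\qedhere
\]
\end{proof}

\subsection{Isotropy}
Let $\kappa$ be an algebraically closed extension of $k$, and put $\cK=\kappa((\pi))$ and $R=\kappa[[\pi]]$. The preceding constructions apply to $\kappa$-points of $X_\g^\la$. A derivation $\partial\in\Der_k(\kappa)$ acts on $\cK$ coefficientwise. It kills $F$ and preserves each $\pi^aR$.

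\begin{lem}\label{split}
Let $\partial,\partial'\in\Der_k(\kappa)$. For $a,b\in SL_n(\cK)$, let $c(a,b)\in\cK/R$ be the class of $\Tr(a^{-1}\,\partial a\cdot\partial' b\,b^{-1})$. There is a map $\varphi:SL_n(\cK)\to\cK/R$, zero on $SL_n(R)$ and on $SL_n(F)$, such that
\[
\varphi(ab)=\varphi(a)+\varphi(b)+c(a,b).
\]
\end{lem}
\begin{proof}
By the Leibniz rule, $c$ is a $2$-cocycle. It defines a central extension $(\cK/R)\times SL_n(\cK)$ with product $(f,a)(f',b)=(f+f'+c(a,b),ab)$.

A standard parahoric subgroup has the form $P=SL_n(\cK)\cap\mathfrak A$, where $\mathfrak A$ is an order given by lower bounds on the valuations of the entries. This order is stable under $\partial$ and $\partial'$, and $\Tr(\mathfrak A)\subset R$. So $c$ vanishes on $P\times P$, and $a\mapsto(0,a)$ is a homomorphism on $P$.

The group $SL_n(\cK)$ acts on its building, which is simply connected, with a closed alcove as strict fundamental domain. It is therefore the amalgam of its standard parahoric subgroups along their intersections \cite[II.12]{BH}. The homomorphisms above thus extend to a section $a\mapsto(\varphi(a),a)$, with $\varphi=0$ on $SL_n(R)$. Finally $c$ vanishes on $SL_n(F)\times SL_n(F)$, and $SL_n(F)$ is perfect, so $\varphi$ vanishes on it.
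\end{proof}

For $x=gG(R)\in X_\g^\la(\kappa)$, consider the $\kappa$-linear map
\[
\tau_x:\Der_k(\kappa)\to\kg(\cK)/(\kg_\g\otimes_F\cK+L_x),\qquad\partial\mapsto\partial g\,g^{-1}.
\]
It is independent of the representative $g$.

\begin{prop}\label{iso}
The image of $\tau_x$ lies in $H_x$ and generates an isotropic $R$-submodule.
\end{prop}
\begin{proof}
Choose the representative $g$ so that $\g g=gb\pi^\la$ with $b\in G(R)$. Put $\xi=\partial g\,g^{-1}$ and $\xi'=\partial'g\,g^{-1}$. Applying $\partial'$ to this equation gives
\[
(u-1)\xi'=\Ad(g)(\partial'b\,b^{-1})\in L_x .
\]
Hence $\xi'$, and likewise $\xi$, represent elements of $H_x$. Moreover $(\xi,(u-1)\xi')\equiv c(g,b)$ modulo $R$.

The cocycle $c$ vanishes when one of its arguments is in $SL_n(F)$. So $\varphi$ is invariant under $SL_n(F)$ on both sides, and
\[
\varphi(g)=\varphi(\g g)=\varphi(gb\pi^\la)=\varphi(gb)=\varphi(g)+c(g,b).
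\]
Thus $c(g,b)=0$.
\end{proof}

\rmq Up to sign, the alternating part of $(\xi,(1-u)\xi')$ is the quasi-Hamiltonian $2$-form on $C$, and that of $c$ is the $2$-form used for fusion, both from \cite{AMM}.

\section{Degeneration of a conjugacy class}
\subsection{Regular points}
Choose finitely many dominant weights $\omega_i$ generating the group $X^*(T)$. If $G$ is semisimple and simply connected, take the fundamental weights. Let $(\rho_i,V_i)$ be the corresponding irreducible representations, and put
\[
E=\prod_i\operatorname{End}(V_i),\qquad E^0=\prod_i(\operatorname{End}(V_i)-\{0\}).
\]
With $w_0$ the longest element of the Weyl group $W$, we have a locally closed immersion
\[
j:G_F\to E_F,\qquad j(y)=\big(\pi^{-\langle\omega_i,w_0\la\rangle}\rho_i(y)\big)_i .
\]
For $y\in K\pi^\mu K$ with $\mu$ dominant, the least valuation of an entry of $\rho_i(y)$ is $\langle\omega_i,w_0\mu\rangle$. Hence, as in \cite{Bo},
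\begin{equation}\label{cartan}
y\in K\pi^\la K\iff j(y)\in E^0(\co).
\end{equation}
In this case we write $\bar y\in E^0(k)$ for the reduction of $j(y)$. When we work over $F_e$ we keep the element $\pi^\la$, so that $\la$ becomes $e\la$ and $j$ is unchanged.

\begin{defi}
Let $x=gK\in X_\g^\la$ and $y=g^{-1}\g g$. The point $x$ is \emph{regular} if the orbit of $\bar y$ under conjugation by $G$ has dimension $m$.
\end{defi}

A regular point stays regular over every $F_e$. Put $\Theta_x=\km\cap(L_x+uL_x)$, a free module of rank $m$. The map $\xi\mapsto(\Ad(g)^{-1}\xi)\cdot j(y)$ sends $\Theta_x$ into $\kg(\co)j(y)+j(y)\kg(\co)\subset E(\co)$. It induces
\[
\iota_x:\Theta_x/\pi\Theta_x\to E(k).
\]
The image of $(1-u)L_x$ under $\iota_x$ is $[\kg,\bar y]$, the tangent space to the orbit of $\bar y$.

\begin{lem}\label{regH}
The point $x$ is regular if and only if $H_x=0$ and $\iota_x$ is injective.
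\end{lem}
\begin{proof}
The space $[\kg,\bar y]$ has dimension $m$ exactly when $\iota_x$ is injective and $(1-u)L_x$ spans $\Theta_x/\pi\Theta_x$. By Nakayama's lemma and Lemma \ref{H}(1), the second condition means $H_x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}
We first need to lift points of a special fiber with bounded ramification.

\begin{lem}\label{lift}
Let $V\subset\mathbb P^N_F$ be a geometrically integral locally closed subvariety of dimension $m$, whose closure has degree $d$. Let $\mathcal V$ be its closure in $\mathbb P^N_\co$. Every $v\in\mathcal V(k)$ is the reduction of a point of $V(F_e)$, for some $e\leq d$.
\end{lem}
\begin{proof}
The special fiber of $\mathcal V$ has pure dimension $m$. Choose $m+1$ linear forms over $k$ with no common zero on it. They define a finite surjective morphism $p:\mathcal V\to\mathbb P^m_\co$ of degree $d$. Let $\Omega\subset\mathbb P^m_F$ be a dense open set over which $p$ is flat and such that $p^{-1}(\Omega)\subset V$. The $\co$-points lifting $p(v)$ are Zariski dense in $\mathbb P^m_F$, so one of them has its generic point $a$ in $\Omega$.

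Since $\mathcal V$ is integral and $\mathbb P^m_\co$ is normal, going-down provides a point of $p^{-1}(a)$ which specializes to $v$. Its residue field has degree at most $d$ over $F$.
\end{proof}

Suppose $X_\g^\la\neq\emptyset$, and let $\mathcal C$ be the closure of $j(C)$ in $E_\co$. By \eqref{cartan}, $\mathcal C_k\cap E^0$ is nonempty. It is $G$-stable and has pure dimension $m$.

\begin{prop}\label{dense}
Every irreducible component $D$ of $\mathcal C_k\cap E^0$ contains a $G$-orbit of dimension $m$.
\end{prop}
\begin{proof}
Let $\kappa$ be an algebraic closure of $k(D)$ and $\eta\in D(\kappa)$ the generic point. Closure commutes with the flat base change $\co\to\kappa[[\pi]]$. By Lemma \ref{lift} over $\kappa$, there is $y\in C(\kappa((\pi^{1/f})))$, for some $f$, such that $j(y)$ is integral with reduction $\eta$. After enlarging $f$ we can write $y=g^{-1}\g g$ over the same field. Replacing $F$ by $F_f$, we may assume $f=1$. By \eqref{cartan}, $g$ defines a point $x\in X_\g^\la(\kappa)$.

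For $\partial\in\Der_k(\kappa)$, put $\theta_\partial=(u-1)(\partial g\,g^{-1})$. It lies in $\Theta_x$ by Proposition \ref{iso} and Lemma \ref{H}(1). We have $\partial y\,y^{-1}=\Ad(g)^{-1}\theta_\partial$, and therefore
\[
\iota_x(\theta_\partial)=\partial\eta .
\]
The coordinates of $\eta$ generate a field of transcendence degree $m$ over $k$. As the characteristic is zero, the vectors $\partial\eta$ span a space of dimension $m$. Hence $\iota_x$ is injective and the $\theta_\partial$ generate $\Theta_x$.

It follows that the image of $\tau_x$ generates $H_x$. By Proposition \ref{iso}, the whole of $H_x$ is isotropic, so $H_x=0$. By Lemma \ref{regH}, the orbit of $\eta$ has dimension $m$. The same then holds on a dense open subset of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Conjugacy classes and centralizers form constructible families parametrized by $G$. So there are integers $d_1,d_2$, depending only on $G$, with the following properties. The image of any geometric class under $(\rho_i)_i$ has closure of degree at most $d_1$, and any centralizer has at most $d_2$ geometric components. The bound $d_1$ also applies to $j(C)$, since $j$ differs from $(\rho_i)_i$ by a linear automorphism of $E_F$.

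Take a $k$-point of an orbit given by Proposition \ref{dense}. By Lemma \ref{lift}, it is $\bar y$ for some $y\in C(F_{e_1})$ with $e_1\leq d_1$. The elements conjugating $\g$ to $y$ form a $G_\g$-torsor. Its quotient by $G_\g^0$ has a point over $F_{e_1e_2}$ for some $e_2\leq d_2$, and this point lifts to the torsor by Steinberg's theorem. We obtain a regular point over $F_{e_1e_2}$, so $e=d_1!\,d_2!$ works.
\end{proof}

\section{Dimension modulo the centralizer}
\subsection{Definition}
Let $P$ be either $K$ or the Iwahori subgroup $I\subset K$ attached to $B$. For $x=gP$ we write $L_x=\Ad(g)\Lie P$ and $\kl_x=\kg_\g\cap L_x$. The stabilizer of $x$ in $G_\g(F)$ is the group of $\co$-points of a flat model of $G_\g$. This model is smooth because $k$ has characteristic zero, and its Lie algebra is $\kl_x$. Thus $[\kl_x:\kl_{x'}]$ is the relative dimension of the stabilizers of $x$ and $x'$.

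A \emph{subvariety} of $G(F)/P$ will be irreducible, locally closed and of finite type. For a subvariety $S$ and $x\in S$, the inclusion $T_xS\subset\kg(F)/L_x$ induces
\[
\tau_{S,x}:T_xS\to\kg(F)/(\kg_\g+L_x).
\]
As $x$ varies in $S$, the $L_x$ stay between two fixed lattices. So $\rk\tau_{S,x}$ and $[\kl:\kl_x]$ are locally computed by ranks of finite matrices of regular functions. On a dense open subset they are constant, and equal to their values at the generic point.

\begin{lem}\label{mod}
For general $x\in S$, the set $S\cap G_\g(F)x$ is constructible near $x$, and its dimension at $x$ is $\dim S-\rk\tau_{S,x}$.
\end{lem}
\begin{proof}
Shrink $S$ so that it is smooth, $\rk\tau_{S,x}$ is constant, and there is a section $x\mapsto g_x$ with values in the loop group. For $p\in P$ put $y(x,p)=(g_xp)^{-1}\g(g_xp)$. For $N$ large, the following hold for all $y=y(x,p)$.
\begin{itemize}
\item[(a)] An element of $C(F)$ congruent to $y$ modulo $\pi^NM_n(\co)$ is $P$-conjugate to $y$.
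\item[(b)] If $\xi\in\kg(F)$ and $\xi y-y\xi\in\pi^NM_n(\co)$, then $\xi\in\kg_y+\Lie P$.
\end{itemize}
Indeed, both hold for $y=\g$ with any congruence subgroup in place of $P$: (a) by the implicit function theorem for the smooth map $G_F\to C$, and (b) by linear algebra. We then conjugate by $g_xp$, which stays in a bounded set.

Let $\psi(x,p)$ be the class of $y(x,p)$ modulo $\pi^NM_n(\co)$. For a deep enough congruence subgroup $K'$, this defines a $P$-equivariant morphism from $S\times P/K'$ to a finite dimensional vector space. By generic smoothness and equivariance, we may shrink $S$ so that $\psi$ is smooth onto a smooth variety.

Let $\Phi$ be the fiber of $\psi$ through $(x,1)$. By (a), its image in $S$ is $S\cap G_\g(F)x$. By (b), its tangent space at any point $(x',p)$ projects onto $\ker\tau_{S,x'}$. So $\Phi\to S$ has constant rank $\dim S-\rk\tau_{S,x}$, and the image of each component of $\Phi$ has this dimension.
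\end{proof}

\begin{defi}\label{defdim}
For a subvariety $S$ and a general point $x\in S$, put
\[
\md(S)=\dim S-\dim_x(S\cap G_\g(F)x),\qquad\dim_\kl S=\md(S)+[\kl:\kl_x].
\]
For a $G_\g(F)$-stable subset $X\subset G(F)/P$, let $\dim_\kl X$ be the supremum of $\dim_\kl S$ over the subvarieties $S\subset X$.
\end{defi}

Thus $\dim_\kl S$ is the number of moduli of the orbits through $S$, minus the dimension of a stabilizer. The latter is normalized so that a group with Lie algebra $\kl$ has dimension zero. This is the usual recipe for the dimension of a quotient stack.

\begin{lem}\label{fib}
\begin{enumerate}
\item Let $f:X'\to X$ be a $G_\g(F)$-equivariant surjective morphism of finite type between locally closed subsets of $G(F)/I$, with fibers of dimension $d$. Then $\dim_\kl X'\geq\dim_\kl X+d$.
\item If $X'\subset G(F)/I$ projects into $X\subset G(F)/K$, both being $G_\g(F)$-stable, then $\dim_\kl X\geq\dim_\kl X'-\dim G/B$.
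\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $S\subset X$, take a component $S'$ of $f^{-1}(S)$ of dimension $\dim S+d$ which dominates $S$. Let $x'\in S'$ be general and $x=f(x')$. The fibers of $G_\g(F)x'\to G_\g(F)x$ have dimension $[\kl_x:\kl_{x'}]$. Hence $\md(S')\geq\md(S)+d-[\kl_x:\kl_{x'}]$, as required.

(2) Given $S'\subset X'$, take a subvariety $S$ dense in its image. For general $x'\in S'$ with image $x$, Lemma \ref{mod} gives
\[
\md(S')-\md(S)\leq\dim_k\frac{\kg_\g+L_x}{\kg_\g+L_{x'}}=\dim G/B-[\kl_x:\kl_{x'}].\qedhere
\]
\end{proof}

\subsection{The regular semisimple case}
\begin{prop}
Let $\g$ be regular semisimple, let $\mathcal T$ be the connected N\'eron model of the torus $G_\g^0$, and let $\kl=\Lie\mathcal T$. Then $\dim_\kl X_\g^\la=\dim X_\g^\la$ and $\Delta_\kl(\g)=\delta(\g)-\defa(\g)$.
\end{prop}
\begin{proof}
Let $S\subset X_\g^\la$ be a subvariety and $x\in S$ a general point. All the $\mathcal T(\co)$-orbits in $G_\g(F)x$ have dimension $[\kl:\kl_x]$. Only finitely many of them meet $S$, because a bounded subset of $G_\g(F)$ meets finitely many cosets of $\mathcal T(\co)$. Counting dimensions along the action map gives $\dim(\mathcal T(\co)S)=\md(S)+[\kl:\kl_x]$. This proves the first equality.

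The torus $G_\g^0$ is the twist of $T$ by some $w\in W$, say of order $e$. If $\mathfrak t_0,\dots,\mathfrak t_{e-1}$ are the eigenspaces of $w$ in $\Lie T$, suitably indexed, then $\kl\cong\bigoplus_{i=0}^{e-1}\pi^{i/e}\mathfrak t_i\otimes_k\co$. The form pairs $\mathfrak t_0$ with itself and $\mathfrak t_i$ with $\mathfrak t_{e-i}$. Its determinant on $\kl$ therefore has valuation $\rk G-\dim\mathfrak t_0=\defa(\g)$, and we conclude by \eqref{ss}.
\end{proof}

\section{Proof of the main theorem}
\subsection{The upper bound and ramified extensions}
By Lemma \ref{H}(3), we have
\begin{equation}\label{eps}
\eps(\g,\la)=\inf_{S\subset X_\g^\la}\big(\tfrac12h(x)-\md(S)\big),
\end{equation}
where $x$ is a general point of $S$. Let $\kappa$ be an algebraic closure of $k(S)$ and $\eta\in S(\kappa)$ the generic point. The tangent space to $S$ at $\eta$ is $\Der_k(\kappa)$. Lemma \ref{mod}, Proposition \ref{iso} and Lemma \ref{H}(2) then give
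\[
\md(S)=\rk\tau_\eta\leq\tfrac12h(\eta)=\tfrac12h(x).
\]
This proves part (1) of Theorem \ref{main}.

Taking for $S$ a point, we see that $\eps(\g,\la)=0$ as soon as $H_x=0$ for some $x$. Part (3) now follows from Theorem \ref{reg} and Lemma \ref{regH}.

\subsection{Groups of type $A$}
For $GL_n$, regular points descend to $F$. The reason is that conjugacy is a linear problem, as in Katz's rigidity criterion \cite[Ch.~1]{Ka}.

\begin{prop}\label{gl}
If $G=GL_n$, every nonempty $X_\g^\la$ has a regular point.
\end{prop}
\begin{proof}
Take a regular point $x=gG(\co_e)$ over some $F_e$, and put $y=g^{-1}\g g$. Write $\varpi=\pi^{1/e}$, $\mathfrak L=M_n(\co_e)$ and $\mathfrak M=\mathfrak Ly+y\mathfrak L$. Since $H_x=0$, Lemma \ref{H}(1) shows that the image of
\[
f:\mathfrak L\to\mathfrak M,\qquad a\mapsto ay-ya
\]
is a direct summand of rank $m$.

Let $\sigma$ generate the Galois group of $F_e/F$. As $y\in G(\co_e)\pi^\la G(\co_e)$, we have $\sigma(y)=c_1yc_2$ with $c_1,c_2\in1+\varpi\mathfrak L$. Put $y'=c_2\sigma(y)c_2^{-1}=c_2c_1y$, and consider
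\[
f':\mathfrak L\to\mathfrak M,\qquad a\mapsto ay'-ya.
\]
This map is congruent to $f$ modulo $\varpi\mathfrak M$, so its reduction has rank $m$. It also has rank $m$ over $F_e$, because $y$ and $y'$ are both conjugate to $\g$. Hence $\ker f'$ surjects onto the kernel of the reduction, which contains $1$. We obtain $a\in1+\varpi\mathfrak L$ with $ay'a^{-1}=y$.

The semilinear automorphism $\Sigma=ac_2\sigma$ of $\co_e^n$ commutes with $y$ and is the identity modulo $\varpi$. Its power $b=\Sigma^e$ lies in $1+\varpi\mathfrak L$. The binomial series $b^{-1/e}$ commutes with $\Sigma$ and $y$. Replacing $\Sigma$ by $b^{-1/e}\Sigma$, we may assume $\Sigma^e=1$.

Averaging the standard basis over the powers of $\Sigma$ gives a basis of $\co_e^n$ fixed by $\Sigma$. In this basis, $y$ has a matrix $y_0\in GL_n(F)$. It is conjugate to $\g$ over $F_e$, hence over $F$. It is also $G(\co_e)$-conjugate to $y$, so by \eqref{cartan} it defines a regular point of $X_\g^\la$.
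\end{proof}

We now prove part (4). We may assume $\g\in K\pi^\la K$. The adjoint group $G_{ad}$ is a product of groups $PGL_{n_i}$. Lift the image of $\g$ to $\prod GL_{n_i}(F)$ and apply Proposition \ref{gl} to each factor. We get $g\in G_{ad}(F)$ such that the Cartan invariant of $\g'=g^{-1}\g g\in G(F)$ has the same image as $\la$ in $G_{ad}$. The two also have the same image in $G/G_{der}$, so $\g'\in K\pi^\la K$. The modules $H_x$ depend only on adjoint images, so $H_x=0$ at the base point of $X_{\g'}^\la$.

Lift $g$ to $\tilde g\in G(\overline F)$. Since $Z_G\subset G_\g^0$, the coset $G_\g^0\tilde g$ is defined over $F$. It has an $F$-point by Steinberg's theorem. So $\g'$ is $G(F)$-conjugate to $\g$, and $\eps(\g,\la)=0$.

\subsection{Classes of maximal dimension}
Let $G$ be semisimple and simply connected of rank $r$. The Vinberg semigroup $V_G$ has a finite equivariant morphism to $\mathbb A^r\times E$. Let $\alpha_i$ be the simple roots, and put $b=(\pi^{-\langle\alpha_i,w_0\la\rangle})_i\in\co^r$. The fiber of $V_G$ over the $F$-point $b$ is a copy of $G_F$, mapped to $E_F$ by $j$.

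Let $\chi_+:V_G\to\mathbb A^{2r}$ be given by the projection to $\mathbb A^r$ and the $r$ traces on $E$. By \cite[Prop.~1.10 and 1.16]{Bo}, $\chi_+$ has a section whose values lie over $\mathbb A^r\times E^0$ and have centralizers of dimension $r$ in $G$.

Suppose $\dim G_\g=r$ and $X_\g^\la\neq\emptyset$. By \eqref{cartan}, the traces of $j(\g)$ form a point $a\in\co^r$. The value of the section at $(b,a)$ is an element $\g'\in K\pi^\la K$ such that both $\g'$ and $\bar\g'$ have centralizers of dimension $r$. The base point of $X_{\g'}^\la$ is thus regular, and $\eps(\g',\la)=0$.

The fundamental characters take the same values on $\g$ and $\g'$. Each of their common fibers contains a single class with centralizers of dimension $r$ \cite[Th.~6.11]{St}, so $\g'\in C(F)$. If $G_\g$ is connected, $\g'$ is $G(F)$-conjugate to $\g$ by Steinberg's theorem. This proves part (5).

\subsection{End of the proof of Theorem \ref{main}}
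It remains to prove part (2). We use the Deligne--Lusztig reduction, which He \cite{H2} applied to regular semisimple elements. For $w$ in the extended affine Weyl group, put
\[
X_w=\{gI\in G(F)/I\mid g^{-1}\g g\in IwI\}.
\]
Let $s$ be a simple affine reflection with $sw<w$. Send $x\in X_w$ to the unique $x'$ in relative position $s$ to $x$ such that $(x',\g x)$ has relative position $sw$. This map is $G_\g(F)$-equivariant, and the multiplication rules for double cosets give the following.
\begin{itemize}
\item If $\ell(sws)=\ell(w)$, it is an isomorphism $X_w\to X_{sws}$.
\item If $\ell(sws)=\ell(w)-2$, it maps $X_w$ onto $X_{sws}\sqcup X_{sw}$, with fibers $\mathbb A^1$ over the first piece and $\mathbb G_m$ over the second.
\end{itemize}
Whenever $\ell(sws)=\ell(w)$ and $sws\neq w$, the first case applies to $w$ or to $sws$.

We also need a theorem of He and Nie (\cite{HN}, see \cite[Th.~2.3]{H1}). By conjugations by simple reflections which never increase the length, any $w$ can be brought to the form $w_1w_2$. Here $w_1$ lies in a finite standard parabolic subgroup $W_J$. The element $w_2$ is minimal in $W_Jw_2$, normalizes $J$, and satisfies $\ell(w_2^N)=N\ell(w_2)$ for all $N\geq1$.

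Only finitely many such products have $X_{w_1w_2}\neq\emptyset$. Indeed, if $x\in X_{w_1w_2}$, the relative position of $(x,\g^Nx)$ lies in $W_Jw_2^N$. Its length is $N\ell(w_2)+O(1)$, and changing $x$ alters this length by a bounded amount. So $\g$ determines $\ell(w_2)$. It also determines the class of $w_1w_2$ modulo the affine Weyl group, and $\ell(w_1)$ is bounded.

We can therefore choose a constant $c$, depending on $\g$ and $\kl$, such that
\[
X_w\neq\emptyset\ \Longrightarrow\ \dim_\kl X_w\geq\tfrac12\ell(w)-c
\]
for all $w=w_1w_2$ as above. The implication then holds for every $w$, by induction on the length. In fact, by Lemma \ref{fib}(1), a step of the first kind preserves $\dim_\kl$. A step of the second kind gives a nonempty $X_{w'}$ with $\ell(w)-2\leq\ell(w')<\ell(w)$ and $\dim_\kl X_w\geq\dim_\kl X_{w'}+1$.

If $X_\g^\la\neq\emptyset$, then $X_w\neq\emptyset$ for some $w\in W\pi^\la W$, and $\ell(w)\geq\langle2\rho,\la\rangle-\dim G/B$. Lemma \ref{fib}(2) yields
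\[
\dim_\kl X_\g^\la\geq\langle\rho,\la\rangle-c-\tfrac32\dim G/B .
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Failure of the formula}
\subsection{Proof of Theorem \ref{iff}}
The condition is sufficient by Theorem \ref{main}(4). Suppose that it fails. For $s\in T(k)$, let $\Pi_s$ be the set of simple roots of $G_s^0$ relative to $B$. We can choose $s$ so that $X^*(T)/\mathbb Z\Pi_s$ has torsion. If $Z_G$ is disconnected, take $s=1$. Otherwise some simple root $\alpha$ has coefficient $q>1$ in the highest root of its factor. Take $s$ such that $\alpha(s)$ has order $q$ and the other simple roots are trivial on $s$. Then $\mathbb Z\Pi_s$ has index $q$ in the root lattice.

The map $X_*(T)\to\mathbb Z^{\Pi_s}$ now has a finite nonzero cokernel. Choose a tuple $(n_\alpha)$ of nonnegative integers outside its image. With root vectors $Y_\alpha\in\kg$, put
\[
\g_0=s\exp\Big(\sum_{\alpha\in\Pi_s}Y_\alpha\Big),\qquad\g=s\exp\Big(\sum_{\alpha\in\Pi_s}\pi^{n_\alpha}Y_\alpha\Big).
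\]
These elements are conjugate under $T(\overline F)$, and their centralizers have dimension $\rk G$. They are not conjugate under $B(\kappa((\pi)))$ for any $\kappa$. Indeed, an element conjugating $\g_0$ to $\g$ would commute with $s$, and its torus part $t$ would satisfy $\alpha(t)=\pi^{n_\alpha}$ for all $\alpha\in\Pi_s$.

As $\g\in K$, the fiber $X_\g^0$ is nonempty. Theorem \ref{iff} therefore follows from the next statement.

\begin{prop}
For this element, $\eps(\g,0)>0$.
\end{prop}
\begin{proof}
Let $U$ be the unipotent radical of $B$. The $k$-variety $Y=G\times^BsU$ is smooth of dimension $m$ and proper over $G$. The orbit $Y^0$ of $[1,\g_0]$ is open, and \'etale over the class of $\g_0$. The characters of $B$ on $\det\Lie U$ and $\det(\kg/\Lie B)$ are inverse to each other, so $Y$ has a nowhere vanishing invariant volume form $\omega$.

The tangent space to the class of $\g_0$ at $y$ is $(1-\Ad y)\kg$. It carries the nondegenerate bilinear form $\beta((1-\Ad y)\xi,\xi')=(\xi,\xi')$. The determinant of $\beta$ is invariant, so on $Y^0$ it is a nonzero constant multiple of $\omega^{\otimes2}$.

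Suppose $\eps(\g,0)=0$. By \eqref{eps}, some subvariety has a geometric generic point $x=gG(R)$ with $\rk\tau_x=h(x)/2$. By Proposition \ref{iso}, the submodule generated by the image of $\tau_x$ has length exactly $h(x)/2$. So the lattice
\[
\Theta=(1-u)\Big(L_x+\sum_\partial R\,\partial g\,g^{-1}\Big)
\]
contains $(1-u)L_x$ with index $h(x)/2$. On $(1-u)L_x$, the determinant of $\beta$ has valuation $\Delta_{\kl_x}(\g)$, which equals $h(x)$ by Lemma \ref{H}(3). On $\Theta$ it is therefore a unit.

The point $\tilde y=[g^{-1},\g]\in Y^0(\cK)$ lies over $g^{-1}\g g\in G(R)$. By properness, $\tilde y\in Y(R)$. The lattice $\Ad(g)^{-1}\Theta$ is spanned by the vectors coming from the action of $\kg$ and by the derivatives $\partial\tilde y$. It is thus contained in the tangent lattice $T_{\tilde y}Y$. The determinant of $\beta$ is a unit on both lattices, so they are equal.

Partition $Y$ into smooth $G$-stable locally closed $k$-subvarieties, one of which is $Y^0$. Modulo $\pi$, the generators above are all tangent to the stratum containing the reduction of $\tilde y$. This stratum must have dimension $m$, so $\tilde y\in Y^0(R)$. Since $G\to Y^0$ is smooth and surjective, $\tilde y$ is $G(R)$-conjugate to $[1,\g_0]$. Then $\g$ and $\g_0$ are conjugate under $B(\cK)$, which we have excluded.
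\end{proof}

\subsection{A semisimple example}
Let $G=Sp_4$ and $\g=\operatorname{diag}(a,1,1,a^{-1})$, where $a\in k^\times$ and $a^2\neq1$. Then $G_\g=\mathbb G_m\times SL_2$ is a Levi factor of the stabilizer of a line. Let $N$ be the unipotent radical of this stabilizer, and $x_\theta:\mathbb G_a\to N$ the subgroup of the highest root. Take $\la=\theta^\vee=(1,0,0,-1)$ and $\kl=\kg_\g\cap\kg(\co)$. Then $\langle\rho,\la\rangle=2$ and $\Delta_\kl(\g)=0$.

An element of $N(F)$ with first row $(1,b_1,b_2,b_3)$ has $\pm b_1^2$ and $\pm b_2^2$ among its $2\times2$ minors. On $K\pi^\la K$ these minors have valuation at least $-1$, which forces $b_1,b_2\in\co$. It follows that
\[
N(F)\cap K\pi^\la K=x_\theta(k^\times\pi^{-1})N(\co).
\]
The map $v\mapsto\g^{-1}v^{-1}\g v$ acts by nonzero constants on the center of $N$ and on the quotient by the center. So $v\in N(F)$ satisfies $vK\in X_\g^\la$ exactly when $v$ lies in this same set.

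By the Iwasawa decomposition, $X_\g^\la$ is the single $G_\g(F)$-orbit of $x_\theta(\pi^{-1})K$. The stabilizer of this point has codimension one in $G_\g(\co)$. Hence $\dim_\kl X_\g^\la=1$ and $\eps(\g,\la)=1$. The extension in Theorem \ref{main}(3) is therefore needed even for split semisimple elements.

\end{document}
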